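# Convex bodies with equally distributed sections in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every $\mathbb R^n$ with $n\ge2$ we construct arbitrarily large families of affinely inequivalent convex bodies whose random hyperplane sections have exactly the same distribution of shapes. The bodies are centrally symmetric, can be chosen smooth or polyhedral, and also have equally distributed shadows. Earlier examples were confined to the plane and to a pair of polytopes in $\mathbb R^3$. For sections of higher codimension we also obtain continuous families, as well as examples bounded by quartic hypersurfaces.

## Introduction

Cut a convex body in $\mathbb R^n$ by a random hyperplane, and record the shape of the section but not the position of the hyperplane. Does the resulting probability distribution determine the body up to congruence? For $n=2$ this is Blaschke's question about chord lengths. It was answered in the negative by Mallows and Clark [MC], although there are positive results for generic polygons [Wa], [OH]. For $n=3$ it is a basic identifiability question of stereology, and a counterexample was found only recently, by Thom [Th].

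Much more information is available when $n\ge3$, because a section is then an entire convex set instead of a number. To our knowledge the question has remained open for all $n\ge4$, and for $n=3$ it was not known whether more than two bodies can share a distribution. The known counterexamples are of two kinds:

- Some concern a weaker notion of equality or a larger class of objects. The distribution of the *volumes* of the central sections of a symmetric body does not determine its volume [KYZ], and different *mixtures* of ellipsoids can have equally distributed plane sections [CO].
- The examples of [MC] and [Th] do concern the sections of a single body. They rest on coincidences in one particular regular figure. Mallows and Clark attach four triangles to a regular octagon in two ways. Thom obtains a pair of polytopes from two sets of seven vertices of the regular dodecahedron.

Like Mallows and Clark, we make small local changes to a highly symmetric body. We sort these changes into colours, placed so that a hyperplane meets at most $n$ colours. It then suffices to match each set of $n$ colours by an isometry, and this isometry may depend on the set.

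Our results are as follows.

First, we turn this observation into a criterion for two bodies to have equally distributed sections and shadows (Theorem 1.4). We complement it by a criterion for affine inequivalence (Proposition 2.4).

Second, and most importantly, we answer the above question in the negative in every dimension, and we show that there is no bound on the ambiguity. For all $n\ge2$ and $N\ge2$ there are $N$ pairwise affinely inequivalent, origin-symmetric bodies in $\mathbb R^n$ with equally distributed hyperplane sections and shadows (Theorem 3.1.3). The distributions agree even if the distance of the hyperplane from the centre is prescribed. The bodies can be polytopes, or they can be smooth and positively curved. In particular, a finite-dimensional normed space is not determined by its proper subspaces and quotients (Corollary 3.1.4).

Third, for $n\ge2k+3$ we construct continuous families of inequivalent smooth bodies along which the distributions of $k$-dimensional sections and shadows are constant (Theorem 3.2.2). For plane sections this applies from $\mathbb R^7$ on.

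Fourth, we show that in high codimension the phenomenon persists for algebraic bodies, where local changes are impossible. For every $k$ there are examples bounded by quartic hypersurfaces (Theorem 5.3).

Sections 1 and 2 contain the two criteria. The examples are constructed in Section 3, and their inequivalence is proved in Section 4. Section 5 treats the quartic examples.

## §1 Equal distributions via partial congruences

Throughout, $n\ge2$, $B$ is the closed unit ball of $\mathbb R^n$, and $S=\partial B$. All convex bodies contain the origin in their interior. We identify $\mathbb R^k$ with the span of the standard basis vectors $e_1,\dots,e_k$.

**1.1 Definition.** Let $1\le k\le n-1$. For a convex body $K$, a number $h\ge0$ and $R\in \mathrm O(n)$, put
$$\sigma_{k,h}(K,R):=\{x\in\mathbb R^k\mid R(x+he_{k+1})\in K\},\qquad \pi_k(K,R):=\mathrm{pr}_k(R^{-1}K),$$
where $\mathrm{pr}_k$ is the orthogonal projection onto $\mathbb R^k$. These are Borel functions of $R$ with values in the compact convex subsets of $\mathbb R^k$, the empty set included. Let $R$ be distributed according to the Haar probability measure.

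(i) Two bodies $K,K'$ are *$k$-isosectional* if $\sigma_{k,h}(K,R)$ and $\sigma_{k,h}(K',R)$ have the same law for every $h\ge0$.

(ii) They are *$k$-isoprojective* if $\pi_k(K,R)$ and $\pi_k(K',R)$ have the same law.

**1.2 Remarks.**

(i) Up to a constant, the motion invariant measure on affine $k$-planes is the image of $h^{n-k-1}\,dh\,dR$ under $(h,R)\mapsto R(\mathbb R^k+he_{k+1})$. Hence the sections of $k$-isosectional bodies by isotropic uniform random $k$-planes have the same distribution of congruence classes.

(ii) For $j<k$, the set $\sigma_{j,h}(K,R)$ is a slice of $\sigma_{k,0}(K,R)$, and $\pi_j(K,R)$ is a projection of $\pi_k(K,R)$. So both properties pass from $k$ to all smaller dimensions.

(iii) The laws in 1.1 do not change if $K$ is replaced by $TK$ with $T\in\mathrm O(n)$.

**1.3 Notation.** Let $C$ be a nonempty finite set, whose elements we call *colours*. A *marking* consists of a number $\delta\in(0,1)$, nonempty finite sets $X_c\subset S$, and convex bodies $Q$ and $K_c$ ($c\in C$) such that
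$$(1-\tfrac12\delta^2)B\subset K_c\subset Q\subset B,\qquad Q\setminus K_c\subset X_c+\delta B.\tag{1}$$
For $I\subset C$ let $K_I:=Q\cap\bigcap_{c\in I}K_c$. We call $K_C$ the *marked body*. The marking is *$k$-sparse* if no affine $k$-plane meets $X_c+2\delta B$ for more than $k+1$ colours $c$.

**1.4 Theorem.** *Consider two $k$-sparse markings with the same set $C$ of colours, and with associated bodies $K_I$ and $K'_I$. Suppose that for each $I\subset C$ with $|I|\le k+1$ there is $T_I\in\mathrm O(n)$ with $T_IK_I=K'_I$. Then $K_C$ and $K'_C$ are $k$-isosectional and $k$-isoprojective.*

*Proof.* Let $\Phi$ be either $\sigma_{k,h}$ or $\pi_k$. For $R\in\mathrm O(n)$, let $E$ be the plane $R(\mathbb R^k+he_{k+1})$ in the first case and $R(\mathbb R^k)$ in the second. Let $I(R)$ be the set of colours $c$ for which $E$ meets $X_c+2\delta B$. Then $|I(R)|\le k+1$. We claim that
$$\Phi(K_J,R)=\Phi(K_{J\cap I(R)},R)\quad\text{for all }J\subset C.\tag{2}$$

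For sections this holds because (1) gives $K_c\cap E=Q\cap E$ whenever $c\notin I(R)$.

For shadows we compare support functions on $E$. Let $u\in E$ be a unit vector, and let $x$ maximize $\langle\,\cdot\,,u\rangle$ on $K_{J\cap I(R)}$. By (1) we have $|x|\le1$ and $\langle x,u\rangle\ge1-\frac12\delta^2$, so $|x-u|\le\delta$. If $x\notin K_c$, then $x\in X_c+\delta B$, hence $u\in X_c+2\delta B$ and $c\in I(R)$. Thus $x$ lies in $K_c$ for every $c\in J\setminus I(R)$, and so $x\in K_J$. The two support functions therefore agree at $u$, which proves (2).

Now let $f$ be a bounded Borel function on the space of compact convex subsets of $\mathbb R^k$, and put
$$D_J(R):=\sum_{I\subset J}(-1)^{|J\setminus I|}f\bigl(\Phi(K_I,R)\bigr).$$
Möbius inversion gives $f(\Phi(K_C,R))=\sum_{J\subset C}D_J(R)$. If $|J|>k+1$, then $J$ contains a colour $c\notin I(R)$. By (2), the terms of $D_J(R)$ belonging to $I$ and $I\cup\{c\}$ cancel for each $I\subset J\setminus\{c\}$. So $D_J=0$ for these $J$, and
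$$\int f\bigl(\Phi(K_C,R)\bigr)\,dR=\sum_{|J|\le k+1}\ \sum_{I\subset J}(-1)^{|J\setminus I|}\int f\bigl(\Phi(K_I,R)\bigr)\,dR.$$
The same formula holds for the second marking. The two right-hand sides agree term by term, by the hypothesis and 1.2(iii). ∎

**1.5 Notation and Remarks.** We will use two types of *standard markings*. Let $X_c=-X_c$ ($c\in C$) be pairwise disjoint nonempty finite subsets of $S$. Choose an orthonormal basis $b_1,\dots,b_n$ with no $b_i$ in $\bigcup_c X_c$. Take $\delta\in(0,1)$ so small that the balls $v+2\delta B$, $v\in\bigcup_cX_c$, are pairwise disjoint and contain none of the points $\pm b_i$. Choose pairwise different numbers $r_c\in(0,\delta/2)$. Finally, let $\eta>0$ be sufficiently small.

(i) *Smooth type.* Fix $\psi\in C^\infty(\mathbb R)$ which is positive on $(-\infty,1)$ and zero on $[1,\infty)$. Define $\beta_c(u):=\sum_{v\in X_c}\psi(|u-v|^2/r_c^2)$ for $u\in S$. Let $w_c$ be positive, even, smooth functions on $S$, with $w_c=1$ unless stated otherwise. Put $Q:=B$, and let $K_c$ be the body with radial function $(1+\eta w_c\beta_c)^{-1}$.

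The $\beta_c$ have disjoint supports, so $K_I$ has radial function $(1+\eta\sum_{c\in I}w_c\beta_c)^{-1}$. For small $\eta$, all $K_I$ are convex, with smooth boundary of positive curvature. Condition (1) holds as soon as $\eta w_c\beta_c\le\frac12\delta^2$ for all $c$. As $\eta\to0$, the marked body tends to $B$ in the $C^\infty$ topology.

(ii) *Polyhedral type.* Let $Q=-Q$ be a polytope with vertices on $S$ which contains $(1-\frac12\delta^2)B$, all $X_c$, and all $b_i$. Put
$$K_c:=\{x\in Q\mid\langle x,v\rangle\le1-\eta r_c\text{ for all }v\in X_c\}.$$
Condition (1) holds as soon as $\eta r_c\le\frac12\delta^2$ for all $c$. We also take $\eta$ so small that the hyperplanes spanned by the facets of $Q$ have distance less than $\min_c(1-\eta r_c)$ from the origin. A point $v\in X_c$ violates its own inequality and satisfies all other inequalities defining $K_C$. So each of the new inequalities defines a facet of $K_C$.

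In both cases $K_C=-K_C$, and $K_C$ contains the points $\pm b_i$.

## §2 A sufficient condition for affine inequivalence

**2.1 Lemma.** *Let $K,K'$ be the marked bodies of two standard markings of the same type, with the same $C$, $r_c$ and $\eta$, and with sets $X_c$ and $X'_c$, respectively. If $T$ is an affine bijection with $TK=K'$, then $T\in\mathrm O(n)$ and $TX_c=X'_c$ for all $c$.*

*Proof.* Every convex body is contained in a unique ellipsoid of least volume (see, e.g., [Gr]). For the cross-polytope with vertices $\pm b_i$ this ellipsoid is $B$, by uniqueness and symmetry. Each of $K,K'$ lies between such a cross-polytope and $B$, so $B$ is its minimal ellipsoid too. Hence $TB=B$, that is, $T\in\mathrm O(n)$.

In the smooth case, the components of $S\setminus K$ are the caps $\{u\in S\mid|u-v|<r_c\}$ with $c\in C$ and $v\in X_c$. In the polyhedral case, $X_c$ is the set of outer unit normals of those facets of $K$ whose hyperplanes have distance $1-\eta r_c$ from the origin. Since the $r_c$ are pairwise different, $TX_c=X'_c$ follows in both cases. ∎

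**2.2 Definition.** Let $G\subset\mathrm O(n)$ be a finite group, and let $|C|\ge n+1$. A family $(v_c)_{c\in C}$ of points of $S$ is *generic* if the following conditions hold.

- (G1) $\langle v_c,gv_{c'}\rangle\ne\langle v_c,g'v_{c'}\rangle$ whenever $c\ne c'$ and $g,g'$ are different elements of $G$.
- (G2) The points $g_0v_{c_0},\dots,g_nv_{c_n}$ are affinely independent for all pairwise different colours $c_0,\dots,c_n$ and all $g_0,\dots,g_n\in G$.

By (G2), the orbits $Gv_c$ are then pairwise disjoint.

**2.3 Lemma.** *Generic families exist.*

*Proof.* Each of the finitely many conditions says that a certain real analytic function on the connected manifold $S^C$ does not vanish. None of these functions is identically zero. For (G1) this follows from $g-g'\neq0$. For (G2), the $n+1$ points can be moved independently to the vertices of a simplex. So each condition defines an open dense set. ∎

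**2.4 Proposition.** *In the situation of Lemma 2.1, suppose that $X_c,X'_c\subset Gv_c$ for a generic family $(v_c)$. If $K$ and $K'$ are affinely equivalent, then there is a single $g\in G$ with $gX_c=X'_c$ for all $c\in C$.*

*Proof.* Let $T$ be as in Lemma 2.1. For each $x\in\bigcup_cX_c$ choose $g_x\in G$ with $Tx=g_xx$. Consider $x=av_c\in X_c$ and $y=bv_{c'}\in X_{c'}$, where $c\ne c'$ and $a,b\in G$. The equation $\langle x,y\rangle=\langle Tx,Ty\rangle$ reads
$$\langle v_c,a^{-1}b\,v_{c'}\rangle=\langle v_c,a^{-1}g_x^{-1}g_y\,b\,v_{c'}\rangle.$$
By (G1) we get $g_x=g_y$. There are at least two colours, so all $g_x$ coincide. ∎

## §3 Examples

### 3.1 Example: Arbitrarily many bodies with equally distributed hyperplane sections

**3.1.1 Notation.** Let $d:=\lfloor n/2\rfloor$ and write $\mathbb R^n=\mathbb C^d\oplus\mathbb R^{n-2d}$. Let $r\ge2$, and let $p_1,\dots,p_r$ be different odd primes. Put
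$$C:=\{1,\dots,r\}\times\{0,\dots,d\}.$$
We regard $C$ as an array with $r$ rows of length $d+1$. Two rows together have $2d+2\ge n+1$ elements.

(i) A *pattern* is an array $x=(x_{ij})_{(i,j)\in C}$ with $x_{ij}\in\mathbb Z/p_i$. Its *row sums* are $\chi_i(x):=\sum_{j=0}^dx_{ij}$. Let $A$ be the additive group of those patterns whose row sums all vanish.

(ii) Let $a\in A$ act on $\mathbb R^n$ by
$$z_j\mapsto\exp\Bigl(2\pi\sqrt{-1}\,\sum_{i=1}^r a_{ij}/p_i\Bigr)z_j\qquad(j=1,\dots,d),$$
and trivially on $\mathbb R^{n-2d}$. This action is faithful, because the primes are different and $a_{i0}$ is determined by the other entries of its row. Let $\kappa$ be complex conjugation on $\mathbb C^d$, extended by the identity.

Let $G\subset\mathrm O(n)$ be the group generated by $A$, $\kappa$ and $-\mathrm{Id}$. The group $A$ has odd order, and conjugation by $\kappa$ inverts its elements. So each $g\in G$ has a unique expression $g=\pm a\kappa^e$ with $a\in A$ and $e\in\{0,1\}$, where the sign stands for composition with $\pm\mathrm{Id}$. Put $\ell(g):=a$ and $s(g):=(-1)^e$. Then
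$$\ell(gg')=\ell(g)+s(g)\ell(g').$$
Thus $G$ acts on patterns by $g\cdot x:=\ell(g)+s(g)x$, and
$$\chi_i(g\cdot x)=s(g)\chi_i(x).\tag{3}$$

(iii) Fix a generic family $(v_c)$ for $G$. By (G1), each $v_c$ has trivial stabilizer. For a pattern $x$ put
$$X_c(x):=\{gv_c\mid g\in G,\ \ell(g)_c=x_c\}.$$
This set is nonempty and invariant under $-\mathrm{Id}$. It depends only on the entry $x_c$, and it determines this entry. Moreover,
$$gX_c(x)=X_c(g\cdot x).\tag{4}$$

(iv) For $\varepsilon\in\{\pm1\}^r$ let $x^\varepsilon$ be the pattern with $x^\varepsilon_{i0}=\varepsilon_i$ and all other entries zero.

**3.1.2 Lemma.** *Let $\varepsilon,\varepsilon'\in\{\pm1\}^r$, and let $I\subset C$ with $|I|\le n$. Then there is $g\in G$ such that $gX_c(x^\varepsilon)=X_c(x^{\varepsilon'})$ for all $c\in I$.*

*Proof.* The set $I$ contains at most one complete row. If it contains row $i$, put $s:=\varepsilon_i\varepsilon'_i$. Otherwise put $s:=1$. Define $a_c:=x^{\varepsilon'}_c-sx^\varepsilon_c$ for $c\in I$.

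In a complete row these entries add up to $\varepsilon'_i-s\varepsilon_i=0$. Every other row has at least one entry still undefined, so it can be completed to a row with sum zero. We obtain an element $a\in A$. Let $g:=a$ if $s=1$, and $g:=a\kappa$ if $s=-1$. Then $g\cdot x^\varepsilon$ and $x^{\varepsilon'}$ agree on $I$, and (4) gives the assertion. ∎

**3.1.3 Theorem.** *For all $n\ge2$ and $N\ge2$ there exist $N$ origin-symmetric convex bodies in $\mathbb R^n$ which are pairwise affinely inequivalent, but pairwise $k$-isosectional and $k$-isoprojective for every $k=1,\dots,n-1$. They can be chosen to be polytopes. They can also be chosen to have smooth boundaries of positive curvature, arbitrarily $C^\infty$-close to the unit sphere.*

*Proof.* Choose $r$ with $2^{r-1}\ge N$. Choose the basis $(b_i)$ and the numbers $\delta,r_c$ of 1.5 for the full orbits $Gv_c$, so that they serve for all patterns at once. By (G2) and continuity, we can take $\delta$ so small that any $n+1$ points lying in sets $Gv_c+2\delta B$ of pairwise different colours are affinely independent.

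In the polyhedral case, let $Q$ be the convex hull of a sufficiently dense, finite, $G$-invariant subset of $S$ containing all $v_c$ and $b_i$. In either case choose one sufficiently small $\eta$ for all of the finitely many patterns.

Let $K_I^\varepsilon$ be the bodies of the standard marking with sets $X_c(x^\varepsilon)$. These markings are $(n-1)$-sparse by the choice of $\delta$. Let $|I|\le n$, and let $g$ be as in Lemma 3.1.2. Since $gQ=Q$, the definitions in 1.5 give $gK^\varepsilon_c=K^{\varepsilon'}_c$ for all $c\in I$. Hence $gK_I^\varepsilon=K_I^{\varepsilon'}$. By Theorem 1.4 and 1.2(ii), the bodies $K_C^\varepsilon$ are pairwise $k$-isosectional and $k$-isoprojective for all $k\le n-1$.

Proposition 4.1 will show that the $2^{r-1}$ bodies with $\varepsilon_1=1$ are pairwise affinely inequivalent. ∎

**3.1.4 Corollary.** *For all $n\ge3$ and $N\ge2$ there are $N$ pairwise nonisometric real normed spaces of dimension $n$ which have, up to isometry, the same proper subspaces and the same proper quotients.*

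*Proof.* Use the bodies of Theorem 3.1.3 as unit balls. The unit balls of the $k$-dimensional subspaces and quotients are the sets $\sigma_{k,0}(K,R)$ and $\pi_k(K,R)$, respectively. They depend continuously on $R$, and Haar measure has full support on the compact group $\mathrm O(n)$. So the range of each of these two maps is the support of its law. ∎

**3.1.5 Remarks.**

(i) For $n=3$, $r=2$ and $(p_1,p_2)=(3,5)$, the group $G$ has order $60$. The four colours consist of $20$, $20$, $12$ and $12$ points. The two resulting smooth bodies are balls with $64$ slightly flattened spots.

(ii) Tuples which lie in different orbits, although all their short subtuples are equivalent, are studied in invariant theory through the *Helly dimension* of a group [Do]. A row of our array works like the parity constraints of [CFI]: its sum is invisible as soon as one entry is missing. Using a different prime for each row allows arbitrarily many rows in a fixed dimension.

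### 3.2 Example: Continuous families in dimension $n\ge 2k+3$

**3.2.1 Notation.** Let $k\ge1$ and $n\ge2k+3$, and write $\mathbb R^n=\mathbb C^{k+1}\oplus\mathbb R^{n-2k-2}$. Let $u_1,\dots,u_{k+1}$ be the standard basis of $\mathbb C^{k+1}$, and let $u_0$ be a unit vector in the second summand. Put $C:=\{0,\dots,k+1\}$ and $X_j:=\{\pm u_j\}$.

For $t\in[0,\pi]$ consider the standard marking of smooth type with $w_j=1$ for $j\ge1$ and with
$$w_0=w_0^t:=2+\operatorname{Re}\bigl(e^{-it}z_1^2\cdots z_{k+1}^2\bigr).$$
The numbers $\delta,r_j,\eta$ can be chosen independently of $t$. Denote the associated bodies by $K^t_I$.

**3.2.2 Theorem.** *Let $k\ge1$ and $n\ge2k+3$. For sufficiently small $\delta$, the bodies $K_C^t$, $t\in[0,\pi]$, form a continuous family of origin-symmetric, smooth, positively curved convex bodies in $\mathbb R^n$. They are pairwise $k$-isosectional and $k$-isoprojective, and pairwise affinely inequivalent.*

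*Proof.* For every choice of signs, the $k+2$ vectors $\pm u_0,\dots,\pm u_{k+1}$ are linearly independent. So the markings are $k$-sparse when $\delta$ is small.

Let $t,t'\in[0,\pi]$ and $|I|\le k+1$. Then $I$ omits some colour $j$. If $j=0$, then $K_I^t=K_I^{t'}$. If $j\ge1$, let $T_I$ multiply $z_j$ by $e^{i(t'-t)/2}$ and fix all other coordinates. This rotation fixes $u_l$ for all $l\ne j$, and $w_0^{t'}\circ T_I=w_0^t$. Hence $T_IK_I^t=K_I^{t'}$, and Theorem 1.4 applies. Inequivalence is proved in Proposition 4.2. ∎

## §4 Inequivalence of the examples from 3.1 and 3.2

**4.1 Proposition.** *If the bodies $K_C^\varepsilon$ and $K_C^{\varepsilon'}$ from 3.1 are affinely equivalent, then $\varepsilon'=\pm\varepsilon$.*

*Proof.* Proposition 2.4 yields $g\in G$ with $gX_c(x^\varepsilon)=X_c(x^{\varepsilon'})$ for all $c$. Since $X_c(x)$ determines $x_c$, equation (4) shows that $g\cdot x^\varepsilon=x^{\varepsilon'}$. By (3), we have $\varepsilon_i'\equiv s(g)\varepsilon_i\pmod{p_i}$ for every $i$. The primes are odd, so $\varepsilon'=s(g)\varepsilon$. ∎

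**4.2 Proposition.** *If the bodies $K_C^t$ and $K_C^{t'}$ from 3.2 are affinely equivalent, then $t=t'$.*

*Proof.* Let $TK_C^t=K_C^{t'}$. By Lemma 2.1, $T$ is orthogonal and $Tu_j=\pm u_j$ for all $j$. Choose a unit vector $x=\sum_{j=0}^{k+1}x_ju_j$ with nonzero real coefficients and $|x-u_0|<r_0$. Then $\beta_0(Tx)=\beta_0(x)>0$, and the other $\beta_j$ vanish at $x$ and at $Tx$. Comparing radial functions gives $w_0^{t'}(Tx)=w_0^t(x)$, that is,
$$x_1^2\cdots x_{k+1}^2\cos t'=x_1^2\cdots x_{k+1}^2\cos t.$$
Since $t,t'\in[0,\pi]$, we conclude that $t=t'$. ∎

## §5 Isosectional bodies bounded by quartic hypersurfaces

The markings of Section 1 cannot be used for real analytic bodies. Instead we Fourier transform the distribution of sections, and match each value of the Fourier variable by an isometry of its own. This device is known from the construction of isospectral metrics, see [Go] and [Sch, Theorem 1.6]. Reversing the sign on some summands of a Clifford module was used in that context by Szabó [Sz]. Up to normalization, the quartics below are those of Ferus, Karcher and Münzner, who also established their inequivalence [FKM]. We include a short proof for the range we need.

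**5.1 Notation and Remarks.** Let $k\ge1$ and $N\ge2$, and put $l:=k+1$. Fix a multiple $m$ of $4$ with $m\ge l(l+1)/2$.

(i) A *Clifford system* is a family of symmetric matrices $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}\mathrm{Id}$. Such systems exist: start with the $1\times1$ identity matrix, and repeatedly replace each $P_i$ by $P_i\otimes\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and adjoin $\mathrm{Id}\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Since $4$ divides $m$, the product $P_0\cdots P_m$ is a symmetric involution commuting with every $P_i$. Restricting to one of its eigenspaces, we obtain a Clifford system on a space $V\neq0$ with $P_0\cdots P_m=\pm\mathrm{Id}$.

(ii) For any Clifford system and any $u\in\mathbb R^{m+1}$, the matrix $P_u:=\sum_iu_iP_i$ satisfies
$$P_u^2=|u|^2\,\mathrm{Id},\qquad P_uP_iP_u=2u_iP_u-|u|^2P_i.\tag{5}$$

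(iii) Fix $r>\max\{2N,4m\}$ and let $\mathbb R^n:=V^r$. For $a=0,\dots,N-1$, let $P_i^a$ act as $-P_i$ on the first $a$ summands and as $P_i$ on the others. This is again a Clifford system, and
$$|\operatorname{tr}(P_0^a\cdots P_m^a)|=(r-2a)\dim V.\tag{6}$$
Define
$$F_a(x):=\sum_{i=0}^m\langle P_i^ax,x\rangle^2,\qquad L_a:=\{x\in\mathbb R^n\mid|x|^4+\eta F_a(x)\le1\}.$$
By (5), $P^a_u$ is orthogonal when $|u|=1$, and hence $0\le F_a(x)\le|x|^4$. For small $\eta>0$, each $L_a$ is an origin-symmetric convex body with positively curved boundary.

**5.2 Proposition.** *Let $Y$ consist of the first $l$ columns of a Haar distributed $R\in\mathrm O(n)$. Then the law of the random polynomial $F_a\circ Y$ on $\mathbb R^l$ does not depend on $a$.*

*Proof.* Let $Z$ be an $n\times l$ matrix with independent standard Gaussian entries. Then $Z(Z^\top Z)^{-1/2}$ has the same law as $Y$. So it suffices to show that the joint law of the symmetric $l\times l$ matrices
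$$Z^\top Z,\quad Z^\top P_0^aZ,\quad\dots,\quad Z^\top P_m^aZ$$
does not depend on $a$.

We evaluate their characteristic function at symmetric matrices $M,M_0,\dots,M_m$. Split $Z$ into blocks $Z_1,\dots,Z_r\in\operatorname{Hom}(\mathbb R^l,V)$, and put $q(W):=\sum_i\operatorname{tr}(M_iW^\top P_iW)$. The value in question is
$$\mathbb E\,\exp\sqrt{-1}\Bigl(\operatorname{tr}(MZ^\top Z)-\sum_{\nu\le a}q(Z_\nu)+\sum_{\nu>a}q(Z_\nu)\Bigr).\tag{7}$$
Since $m+1>l(l+1)/2$, there is a unit vector $u\in\mathbb R^{m+1}$ with $\sum_iu_iM_i=0$. By (5), $P_u$ is orthogonal and $q(P_uW)=-q(W)$ for all $W$. Replacing $Z_\nu$ by $P_uZ_\nu$ for $\nu\le a$ preserves both the law of $Z$ and the matrix $Z^\top Z$. It turns (7) into the corresponding expression for $a=0$. ∎

**5.3 Theorem.** *For all $k\ge1$ and $N\ge2$ there exist $n$ and $N$ pairwise noncongruent, origin-symmetric convex bodies in $\mathbb R^n$ which are bounded by positively curved quartic hypersurfaces and are pairwise $k$-isosectional and $k$-isoprojective.*

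*Proof.* We show that $L_0,\dots,L_{N-1}$ have these properties when $\eta$ is small.

*Sections.* We have
$$\sigma_{k,h}(L_a,R)=\{x\in\mathbb R^k\mid(|x|^2+h^2)^2+\eta\,(F_a\circ Y)(x,h)\le1\}.$$
So the bodies are $k$-isosectional by Proposition 5.2.

*Shadows.* Let $x\in S$, $p_i:=\langle P_i^ax,x\rangle$ and $\varphi:=F_a(x)=|p|^2$. At the boundary point $(1+\eta\varphi)^{-1/4}x$ of $L_a$, an outer normal is $\xi:=x+\eta P^a_px$. Using (5) we find
$$|\xi|^2=1+(2\eta+\eta^2)\varphi,\qquad\langle P_i^a\xi,\xi\rangle=(1+2\eta+\eta^2\varphi)\,p_i.$$
The support function of $L_a$ takes the value $(1+\eta\varphi)^{3/4}$ at $\xi$. Thus its value at $\xi/|\xi|$ is a function of $\varphi$ alone, and so is
$$F_a(\xi/|\xi|)=\varphi\,\frac{(1+2\eta+\eta^2\varphi)^2}{(1+(2\eta+\eta^2)\varphi)^2}.$$
For small $\eta$ the last expression is strictly increasing in $\varphi\in[0,1]$. Every unit vector is an outer normal of $L_a$. Hence the support function of $L_a$ on $S$ has the form $\Theta\circ F_a$, where $\Theta$ is continuous and independent of $a$. So $\pi_k(L_a,R)$ is obtained from $F_a\circ Y$ by a rule independent of $a$, and Proposition 5.2 applies again.

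*Noncongruence.* On the space of symmetric $n\times n$ matrices, with the trace inner product, define an operator $\mathcal T_a$ by
$$\langle\mathcal T_a(H)x,x\rangle=\tfrac14\operatorname{tr}\bigl(H\cdot\operatorname{Hess}F_a(x)\bigr).$$
Explicitly,
$$\mathcal T_a(H)=\sum_{i=0}^m\bigl(\operatorname{tr}(HP_i^a)\,P_i^a+2P_i^aHP_i^a\bigr).$$
This operator is self-adjoint. On $\Sigma_a:=\operatorname{span}\{P_0^a,\dots,P_m^a\}$ it is multiplication by $n+2-2m$. On $\Sigma_a^\perp$ its norm is at most $2m+2$. Since $n>4m$, the space $\Sigma_a$ is the eigenspace of its largest eigenvalue.

A congruence $T$ from $L_a$ to $L_{a'}$ preserves the centre. So $T$ is orthogonal and $F_{a'}\circ T=F_a$. Conjugation by $T$ then intertwines $\mathcal T_a$ and $\mathcal T_{a'}$, and therefore maps $\Sigma_a$ isometrically onto $\Sigma_{a'}$. Thus $TP_i^aT^{-1}=\sum_jO_{ij}P_j^{a'}$ for some $O\in\mathrm O(m+1)$. A product of anticommuting matrices equals its antisymmetrization, so
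$$TP_0^a\cdots P_m^aT^{-1}=\det(O)\,P_0^{a'}\cdots P_m^{a'}.$$
Now (6) gives $a=a'$. ∎

**5.4 Remark.** Theorems 3.2.2 and 5.3 both require sections of high codimension. For hyperplane sections in dimension $n\ge3$, we do not know whether there are infinite isosectional families of noncongruent bodies, or whether there are noncongruent isosectional bodies with real analytic boundaries.
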